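\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ga}{\mathfrak a}
\newcommand{\g}{\mathfrak g}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\bN}{\overline N}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mass}{\operatorname{mass}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A relative Fatou theorem for symmetric spaces of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

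\begin{abstract}
We extend Doob's relative Fatou theorem to symmetric spaces of noncompact type and arbitrary rank. A quotient of two positive joint eigenfunctions with the same regular parameter converges nontangentially along the geodesic rays of any fixed regular direction, almost everywhere for the measure representing the denominator. Nothing is assumed on this measure. In an irreducible space of rank at least two, the statement fails as soon as the parameter or the direction is singular. We also show that every positive solution of Laplace's equation has a nontangential limit along almost every ray of direction $\rho$.
\end{abstract}

\section{Introduction}

\paragraph{Quotients of harmonic functions.} Doob \cite{D} proved that a quotient $h_1/h_2$ of positive harmonic functions on a Euclidean ball has a finite nontangential limit at almost every boundary point. Here ``almost every'' refers to the measure that represents $h_2$, however singular it may be. Kor\'anyi and Taylor \cite{KT} extended this theorem to eigenfunctions on symmetric spaces of rank one.

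In higher rank, a point can approach the boundary at independent speeds in several directions. If these speeds are unrestricted, the theorem is false: GowriSankaran \cite{Go2} showed that it fails in the polydisc even for bounded quotients. This leaves the question of \emph{restricted} convergence, that is, convergence along geodesic rays. In the polydisc it asks whether $h_1(r\zeta)/h_2(r\zeta)$ converges as $r\to1$. To our knowledge the question has remained open for general denominators, and we answer it here.

\paragraph{$\lambda$-harmonic functions.} Let $X=G/K$ be a symmetric space of noncompact type, with base point $o$ and Furstenberg boundary $B=K/M$. Let $G=KAN$ be an Iwasawa decomposition, and define $\sigma(g)\in\ga$ by $g\in Ke^{\sigma(g)}N$. We identify $\ga$ with its dual and write $\rho$ for the half sum of the positive roots. An element of $\ga$ is \emph{dominant} if it lies in the closed positive Weyl chamber, and \emph{regular} if it lies in the open one. For dominant $\lambda$, put
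$$p^\lambda(go,kM)=\exp\left[-\la\lambda+\rho,\sigma(g^{-1}k)\ra\right].$$
We call \emph{$\lambda$-harmonic} the functions
$$h(z)=\int_B p^\lambda(z,\xi)\,d\eta(\xi),$$
where $\eta$ is a nonzero finite positive measure on $B$. By theorems of Furstenberg \cite{Fu} and Karpelevich \cite{Ka}, these are exactly the positive joint eigenfunctions of the invariant differential operators. For $\lambda=\rho$ they are the usual Poisson integrals. In the polydisc these are the positive functions that are harmonic in each variable.

Fix a dominant $H\neq0$. A point $\xi=kM$ of $B$ determines the geodesic ray $\xi_t=k\exp(tH)o$, $t\ge0$. We say that $z$ tends to $\xi$ \emph{nontangentially in the direction $H$} if $z$ tends to infinity at bounded distance from this ray. This is the restricted admissible convergence of the literature.

\paragraph{A theorem \`a la Doob.} Our main result is the following.

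\begin{maintheorem}\label{A}
Let $\lambda$ and $H$ be regular. Let $h_1,h_2$ be $\lambda$-harmonic functions with measures $\eta_1,\eta_2$, and let $\eta_1=f\eta_2+\eta_s$ be the Lebesgue decomposition. As $z$ tends to $\xi$ nontangentially in the direction $H$,
\begin{enumerate}
\item $h_1(z)/h_2(z)\to f(\xi)$ for $\eta_2$-almost every $\xi$;
\item $h_1(z)/h_2(z)\to\infty$ for $\eta_s$-almost every $\xi$.
\end{enumerate}
\end{maintheorem}

The case $h_2=1$ is classical. It is due to Marcinkiewicz and Zygmund \cite{MZ} in the bidisc and to Stein \cite{St} in general; see also Sj\"ogren \cite{Sj1}. Their maximal estimates are relative to Lebesgue measure. For general denominators on products there are results on iterated limits \cite{Go1}. The Fatou--Na\"im--Doob theorem gives fine limits in any rank. However, conditioned Brownian motion drifts away from a ray along the flats, so the rank one passage from fine to nontangential limits does not apply.

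We follow instead the plan of Alvarez \cite{Al}, who treats quotients of integrals of Gibbs kernels in negative curvature. His kernels come from no differential operator, and he uses no diffusion. A Harnack inequality and estimates of the kernel on shadows reduce the problem to continuous densities and to a weak type bound for a relative maximal function. We borrow this scheme, but no statement of \cite{Al} is used.

Two steps of the scheme have to be replaced. In \cite{Al} the kernel is comparable to a step function on nested shadows, which permits an Abel summation. In higher rank it has long ridges along Schubert varieties. Moreover, shadows are modelled on balls of a nilpotent group, and the Besicovitch property already fails for the standard balls of the Heisenberg group (see \cite{LR}). We therefore prove a covering lemma in which the covering objects are \emph{the kernels themselves} (Proposition \ref{key}). Its selection rule is in the spirit of C\'ordoba and Fefferman \cite{CF}. The two properties of the kernel that it needs, decay and smoothness at small scales, resemble those in Z\'o's lemma \cite{Zo}.

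\paragraph{Sharpness.} For Lebesgue measure there are also Fatou theorems along singular rays \cite{Sj1} and for $\lambda=0$ \cite{Sj2}. These have no relative version.

\begin{maintheorem}\label{B}
Let $\lambda$ and $H\ne0$ be dominant. Assume one of the following:
\begin{enumerate}
\item there are non-orthogonal simple roots $\alpha,\beta$ with $\la\alpha,H\ra=0<\la\beta,H\ra$;
\item $X$ has rank at least two, $H$ is regular and $\lambda$ is not.
\end{enumerate}
Then there are $\lambda$-harmonic functions $h_1,h_2$ such that
$$\limsup_{t\to\infty}\frac{h_1(\xi_t)}{h_2(\xi_t)}=\infty\qquad\text{for $\eta_2$-almost every }\xi.$$
Consequently, if $X$ is irreducible of rank at least two, the relative Fatou theorem holds for $(\lambda,H)$ if and only if both $\lambda$ and $H$ are regular.
\end{maintheorem}

\paragraph{Solutions of Laplace's equation.} In higher rank, a positive solution of $\Delta u=0$ need not be a Poisson integral. In the direction $H=\lambda$, our covering lemma also handles such numerators.

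\begin{maintheorem}\label{C}
Let $\lambda$ be regular, let $h_2$ be $\lambda$-harmonic with measure $\eta_2$, and let $u>0$ satisfy $\Delta u=(|\lambda|^2-|\rho|^2)u$. Then $u/h_2$ has a finite nontangential limit in the direction $\lambda$ at $\eta_2$-almost every point of $B$. In particular, every positive solution of $\Delta u=0$ has a finite nontangential limit in the direction $\rho$ at Lebesgue-almost every point of $B$.
\end{maintheorem}

We do not treat denominators that are eigenfunctions of the Laplacian alone.

\paragraph{Outline of the paper.} Section \ref{kernel} collects classical facts about the kernel, and Section \ref{shadows} estimates it in terms of shadows. Section \ref{reduction} states the key proposition and derives Theorem \ref{A} from it. The key proposition is proved in Section \ref{proofkey}. Section \ref{examples} contains the proofs of Theorems \ref{C} and \ref{B}.

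\section{Poisson kernel and $\lambda$-harmonic functions}\label{kernel}

Positive constants $C,c$ may change from line to line. Unless otherwise indicated, they depend only on $X$, $\lambda$ and $H$. We refer to \cite{He} for the background.

\subsection{Symmetric spaces}

\paragraph{Rays.} We take for $G$ the identity component of the isometry group. Put $P=MAN$, so that $B=G/P$, and let $\bN$ be the unipotent group opposite to $N$. The map $y\mapsto yP$ is a homeomorphism from $\bN$ onto an open subset of $B$. Write $a_t=\exp(tH)$. The elements $a_{-t}qa_t$ stay bounded when $t\geq0$ and $q$ ranges over a compact subset of $P$. In particular $\dist(ga_to,\xi_t)$ is bounded for $t\ge 0$ whenever $gP=\xi$.

\paragraph{Fundamental representations.} For each simple root $\alpha$ there is an irreducible representation $\pi_\alpha$ of $G$ on a Euclidean space, with the following properties (see \cite{Ti} and \cite[Chapter 6]{BQ}).
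\begin{itemize}
\item $K$ acts by orthogonal maps and $A$ by symmetric maps.
\item The highest restricted weight $\omega_\alpha$ satisfies $\la\omega_\alpha,\alpha\ra>0$ and is orthogonal to the other simple roots. Its weight space is a line, spanned by a unit vector $v_\alpha$.
\item Every other weight is $\omega_\alpha$ minus a nonzero sum of simple roots.
\item The common stabilizer of the lines $\R v_\alpha$ is $P$.
\end{itemize}
It follows that
$$\|\pi_\alpha(g)v_\alpha\|=e^{\la\omega_\alpha,\sigma(g)\ra},\qquad \|\pi_\alpha(g)\|\le e^{C\dist(o,go)}.$$
We write $w^\perp$ for the component of a vector $w$ orthogonal to $v_\alpha$.

\subsection{The kernel}

\paragraph{Product formula.} Since $\lambda$ is dominant, $\lambda+\rho=\sum c_\alpha\omega_\alpha$ with all $c_\alpha>0$. Put
\begin{equation}\label{Psi}
\Psi(g)=e^{-\la\lambda+\rho,\sigma(g)\ra}=\prod_\alpha\|\pi_\alpha(g)v_\alpha\|^{-c_\alpha}.
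\end{equation}
Then $p^\lambda(go,kM)=\Psi(g^{-1}k)$. For $\xi=kM$ and $\zeta=lM$, we define the \emph{normalized kernel}
$$\kappa_t(\xi,\zeta)=e^{-t\la\lambda+\rho,H\ra}p^\lambda(\xi_t,\zeta)=\Psi(a_{-t}k^{-1}la_t),$$
and we set $\kappa_t\eta(\xi)=\int\kappa_t(\xi,\zeta)\,d\eta(\zeta)$. Thus
$$\frac{h_1(\xi_t)}{h_2(\xi_t)}=\frac{\kappa_t\eta_1(\xi)}{\kappa_t\eta_2(\xi)}.$$

\paragraph{Harnack's inequality.} For $z,z'\in X$ and $\zeta\in B$ we have
\begin{equation}\label{harnack}
p^\lambda(z,\zeta)\le e^{|\lambda+\rho|\dist(z,z')}\,p^\lambda(z',\zeta).
\end{equation}
By integration, every $\lambda$-harmonic function satisfies the same inequality.

\paragraph{Spherical functions.} Let $\varphi_\lambda(z)=\int_Kp^\lambda(z,kM)\,dk$. We use two estimates of Harish-Chandra, valid for regular $H$ and $t\ge0$. There are $C$ and $d$ such that, for all dominant $\lambda'$,
\begin{equation}\label{HC1}
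\varphi_{\lambda'}(a_to)\le C(1+t)^d\,e^{t\la\lambda'-\rho,H\ra}.
\end{equation}
If $\lambda'$ is regular, the convergence of the integral defining the $\mathbf c$-function gives
\begin{equation}\label{HC2}
\varphi_{\lambda'}(a_to)\le C_{\lambda'}\,e^{t\la\lambda'-\rho,H\ra}.
\end{equation}

\section{Shadows}\label{shadows}

In Sections \ref{shadows}, \ref{reduction} and \ref{proofkey}, both $\lambda$ and $H$ are regular.

\subsection{Definition}

For $t\geq0$, consider the pseudo-distance $d_t(\xi,\zeta)=\dist(\xi_t,\zeta_t)$ on $B$. The \emph{shadow} of level $t$ around $\xi$ is
$$\OO_t(\xi)=\{\zeta\in B:\ d_t(\xi,\zeta)\le1\}.$$
A subset of $B$ is \emph{separated at level $t$} if any two distinct points of it are at $d_t$-distance greater than $1$. Such a set is finite, by compactness.

For a simple root $\alpha$, let $D_t=e^{t\la\omega_\alpha,H\ra}\pi_\alpha(a_{-t})$. This is a one-parameter group which fixes $v_\alpha$ and preserves its orthogonal complement. Since $H$ is regular,
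\begin{equation}\label{expand}
\pi_\alpha(a_{-t}ga_t)v_\alpha=D_t\pi_\alpha(g)v_\alpha,\qquad \|D_tw^\perp\|\ge e^{ct}\|w^\perp\|\quad(t\ge0).
\end{equation}
So each factor of $\kappa_t$ in \eqref{Psi} is at most $1$. We put
$$L_t(\xi,\zeta)=-\log\kappa_t(\xi,\zeta)\ge0.$$

\subsection{Shadow lemma}

\begin{lemma}[Shadow lemma]\label{shadow}
For $t\ge0$ and $\xi,\zeta\in B$,
$$L_t(\xi,\zeta)\le C\,d_t(\xi,\zeta)\qquad\text{and}\qquad d_t(\xi,\zeta)\le C\,\big(1+L_t(\xi,\zeta)\big).$$
In particular there is $c_0\in(0,1)$ such that $c_0\le\kappa_t(\xi,\cdot)\le1$ on $\OO_t(\xi)$.
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{harnack} and $\kappa_t(\zeta,\zeta)=1$.

For the second, $K$-invariance allows us to take $\xi=eM$ and $\zeta=kM$. Put
$$r_s=\max_\alpha\|D_s(\pi_\alpha(k)v_\alpha)^\perp\|.$$
This is continuous in $s$. By \eqref{Psi} and \eqref{expand},
\begin{equation}\label{rs}
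e^{c(t-s)}r_s\le r_t\le e^{CL_t(\xi,\zeta)}\qquad(0\le s\le t).
\end{equation}
The lines $\R\pi_\alpha(g)v_\alpha$ embed $B$ in a product of projective spaces. Hence there are $\eps\in(0,1/2)$ and a compact set $U\subset\bN$ such that $gP\in UP$ whenever
$$\|(\pi_\alpha(g)v_\alpha)^\perp\|\le2\eps\,|\la\pi_\alpha(g)v_\alpha,v_\alpha\ra|\qquad\text{for all }\alpha.$$

We claim that $r_s\le\eps$ implies $d_s(\xi,\zeta)\le C$. Indeed, in that case $r_0\le\eps$, so the $v_\alpha$-components of the unit vectors $\pi_\alpha(k)v_\alpha$ have modulus at least $1/2$. The criterion above therefore applies to both $k$ and $a_{-s}ka_s$. Write $k=yq$ with $y\in U$ and $q\in P\cap U^{-1}K$. Since $a_{-s}ka_sP=a_{-s}ya_sP$, we get $a_{-s}ya_s\in U$. Thus
$$a_{-s}ka_s=(a_{-s}ya_s)(a_{-s}qa_s)$$
lies in a fixed compact set, which proves the claim.

Now let $s$ be the largest number in $[0,t]$ with $r_s\le\eps$, and take $s=0$ if there is none. Then $d_s(\xi,\zeta)\le C$. Either $s=t$ or $r_s\ge\eps$, and in both cases \eqref{rs} gives $t-s\le C(1+L_t(\xi,\zeta))$. We conclude by using $d_t\le d_s+2|H|(t-s)$.
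\end{proof}

\paragraph{Remark.} Fix a $K$-invariant distance on $B$. If $\xi$ and $\zeta$ are at distance at least $\eps$, then $r_0$ is bounded below in terms of $\eps$. So \eqref{rs} gives
\begin{equation}\label{far}
\kappa_t(\xi,\zeta)\le C_\eps e^{-ct}.
\end{equation}

\subsection{Summing over shadows}

\begin{lemma}\label{sums}
Let $\lambda'$ be dominant with $|\lambda'|\le|\lambda|+|\rho|$, let $n\geq1$ and $\zeta\in B$. Let $Z\subset B$ be separated at level $n$, and let $\eta$ be a nonzero finite measure on $B$. Then
$$\sum_{\xi\in Z}p^{\lambda'}(\xi_n,\zeta)\qquad\text{and}\qquad\int_B\frac{p^{\lambda'}(\xi_n,\zeta)}{\kappa_n\eta(\xi)}\,d\eta(\xi)$$
are both at most $Ce^{2n\la\rho,H\ra}\varphi_{\lambda'}(a_no)$.
\end{lemma}

\begin{proof}
The balls of radius $1/2$ centered at the points $\xi_n$, $\xi\in Z$, are disjoint. They lie in the $1/2$-neighbourhood $\Sigma$ of $Ka_no$. This set is $K$-invariant, and polar coordinates show that its volume is at most $Ce^{2n\la\rho,H\ra}$. Using \eqref{harnack} twice,
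$$\sum_{\xi\in Z}p^{\lambda'}(\xi_n,\zeta)\le C\int_\Sigma p^{\lambda'}(z,\zeta)\,dz=C\int_\Sigma\varphi_{\lambda'}(z)\,dz\le Ce^{2n\la\rho,H\ra}\varphi_{\lambda'}(a_no).$$

For the integral, take $Z$ maximal and partition $B$ into Borel sets $Q_\xi\subset\OO_n(\xi)$, $\xi\in Z$. For $\xi'\in Q_\xi$, Lemma \ref{shadow} gives $\kappa_n\eta(\xi')\ge c\,\eta(Q_\xi)$, and \eqref{harnack} gives $p^{\lambda'}(\xi'_n,\zeta)\le Cp^{\lambda'}(\xi_n,\zeta)$. So the integral is at most a constant times the sum.
\end{proof}

Since $\lambda$ is regular, we can fix $\theta\in(0,1)$ such that $\lambda'=\theta(\lambda+\rho)-\rho$ is regular. For this $\lambda'$ we have $\kappa_n(\xi,\zeta)^\theta=e^{-n\la\lambda'+\rho,H\ra}p^{\lambda'}(\xi_n,\zeta)$. Lemma \ref{sums} and \eqref{HC2} then give the next statement.

\begin{coro}\label{theta}
For $n$, $\zeta$, $Z$ and $\eta$ as in Lemma \ref{sums},
$$\sum_{\xi\in Z}\kappa_n(\xi,\zeta)^\theta\le C\qquad\text{and}\qquad\int_B\frac{\kappa_n(\xi,\zeta)^\theta}{\kappa_n\eta(\xi)}\,d\eta(\xi)\le C.$$
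\end{coro}

\section{Reduction to a maximal inequality}\label{reduction}

\subsection{The key proposition}

\paragraph{Covering by kernels.} The following proposition replaces Besicovitch's theorem. It is proved in Section \ref{proofkey}.

\begin{proposition}\label{key}
Let $E\subset B$, and let $n(\cdot)$ be a bounded function from $E$ to the positive integers. There are finitely many points $\xi^j\in E$, with levels $n_j=n(\xi^j)$, such that:
\begin{enumerate}
\item for each $n$, the points $\xi^j$ with $n_j=n$ are separated at level $n$;
\item the function $\Phi=\sum_j\kappa_{n_j}(\xi^j,\cdot)$ satisfies $\Phi\ge c_0$ on $E$ and $\Phi\le C$ on $B$.
\end{enumerate}
The constant $C$ does not depend on $E$ or on $n(\cdot)$.
\end{proposition}

\paragraph{Maximal function.} For finite measures $\eta_1$ and $\eta_2\neq0$, define
$$\M_{\eta_1/\eta_2}(\xi)=\sup_{n\ge1}\frac{\kappa_n\eta_1(\xi)}{\kappa_n\eta_2(\xi)},$$
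where $n$ runs over the integers.

\begin{coro}\label{weak}
For every $s>0$, we have $\eta_2[\M_{\eta_1/\eta_2}>s]\le C\mass(\eta_1)/s$.
\end{coro}

\begin{proof}
Fix $n_0$. Let $E$ be the set of $\xi$ such that $\kappa_n\eta_1(\xi)>s\,\kappa_n\eta_2(\xi)$ for some $n=n(\xi)\le n_0$. Proposition \ref{key} gives
$$c_0\,\eta_2(E)\le\int\Phi\,d\eta_2=\sum_j\kappa_{n_j}\eta_2(\xi^j)\le\frac1s\sum_j\kappa_{n_j}\eta_1(\xi^j)=\frac1s\int\Phi\,d\eta_1\le\frac Cs\mass(\eta_1).$$
Now let $n_0$ tend to infinity.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

Let $\eta$ be a nonzero finite measure on $B$. For $\phi\in L^1(\eta)$, put
$$\Omega\phi(\xi)=\limsup_{n\to\infty}\frac1{\kappa_n\eta(\xi)}\int_B|\phi(\zeta)-\phi(\xi)|\,\kappa_n(\xi,\zeta)\,d\eta(\zeta).$$

\paragraph{Continuous density.} Because of the ridges of the kernel, even this case requires an exceptional set.

\begin{lemma}\label{continuous}
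If $\phi$ is continuous, then $\Omega\phi=0$ $\eta$-almost everywhere.
\end{lemma}

\begin{proof}
For $\eps>0$, let $I_n^\eps(\xi)$ be the integral of $\kappa_n(\xi,\cdot)/\kappa_n\eta(\xi)$ with respect to $\eta$ over the points at distance at least $\eps$ from $\xi$. On that set, \eqref{far} gives $\kappa_n\le C_\eps e^{-cn}\kappa_n^\theta$. By Fubini's theorem and Corollary \ref{theta},
$$\int I^\eps_n\,d\eta\le C_\eps e^{-cn}\mass(\eta).$$
This is summable in $n$. Hence, for $\eta$-almost every $\xi$, we have $I_n^\eps(\xi)\to0$ for all rational $\eps>0$. At such a point, the continuity of $\phi$ gives $\Omega\phi(\xi)=0$.
\end{proof}

\paragraph{Integrable density.}

\begin{lemma}\label{integrable}
If $\phi\in L^1(\eta)$, then $\Omega\phi=0$ $\eta$-almost everywhere.
\end{lemma}

\begin{proof}
For continuous $\psi$, Lemma \ref{continuous} gives
$$\Omega\phi\le\M_{|\phi-\psi|\eta/\eta}+|\phi-\psi|$$
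almost everywhere. By Corollary \ref{weak} and Markov's inequality,
$$\eta[\Omega\phi>2s]\le \frac Cs\,\|\phi-\psi\|_{L^1(\eta)}.$$
The right-hand side can be made arbitrarily small.
\end{proof}

\paragraph{End of the proof.} Take $\eta=\eta_1+\eta_2$ and $\phi=d\eta_1/d\eta$. If $\dist(z,\xi_n)\le r$, then \eqref{harnack} gives
$$\left|\frac{h_1(z)}{h_1(z)+h_2(z)}-\phi(\xi)\right|\le\frac{e^{2r|\lambda+\rho|}}{\kappa_n\eta(\xi)}\int_B|\phi(\zeta)-\phi(\xi)|\,\kappa_n(\xi,\zeta)\,d\eta(\zeta).$$
By Lemma \ref{integrable}, $h_1/(h_1+h_2)$ tends nontangentially to $\phi(\xi)$ for $\eta$-almost every $\xi$. Therefore $h_1/h_2$ tends to $\phi/(1-\phi)$. This function equals $f$ almost everywhere for $\eta_2$, and equals $\infty$ almost everywhere for $\eta_s$. \hfill$\square$

\section{Proof of the key proposition}\label{proofkey}

\subsection{A three-point inequality}

Harnack's inequality controls $\kappa_n(\xi,\zeta)$ when $\xi$ moves in a shadow of level $n$. In general there is no such control when $\zeta$ moves in a shadow of the same level; Section \ref{singH} exploits this. The next lemma recovers the control at deeper levels.

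\begin{lemma}\label{three}
There is $b\ge1$ with the following property. If $\xi,\xi',\zeta\in B$ and
$$n'-n\ge b\,\big(1+L_n(\xi,\zeta)+L_{n'}(\xi',\zeta)\big),$$
then $\kappa_n(\xi,\zeta)\le C\kappa_n(\xi,\xi')$.
\end{lemma}

\begin{proof}
Write $\xi=kM$, $\xi'=k'M$ and $\zeta=lM$, and abbreviate $L=L_n(\xi,\zeta)$ and $L'=L_{n'}(\xi',\zeta)$. Fix a simple root and drop it from the notation. Put
$$g=a_{-n}k^{-1}la_n,\qquad w=\pi(l^{-1}k')v.$$
We have $\dist(o,go)=d_n(\xi,\zeta)$, and $d_{n'}$ is symmetric. So the shadow lemma gives
$$\|\pi(g)\|\le e^{C(1+L)},\qquad \|D_{n'}w\|=\|\pi(a_{-n'}l^{-1}k'a_{n'})v\|\le e^{C(1+L')}.$$
By \eqref{expand},
$$\|\pi(g)D_nw^\perp\|\le e^{C(2+L+L')-c(n'-n)},$$
which is at most $1$ if $b$ is large enough. Moreover,
$$\pi(a_{-n}k^{-1}k'a_n)v=\pi(g)D_nw=\la w,v\ra\,\pi(g)v+\pi(g)D_nw^\perp.$$
Since $|\la w,v\ra|\le1\le\|\pi(g)v\|$, this vector has norm at most $2\|\pi(g)v\|$. Taking the product \eqref{Psi} over the simple roots proves the lemma.
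\end{proof}

\subsection{Construction of the covering}

\paragraph{Selection.} Start from $\Phi=0$ and treat the levels $n=1,2,\dots$ in increasing order. At level $n$, as long as some $\xi\in E$ satisfies $n(\xi)=n$ and $\Phi(\xi)<c_0$, select one such point and add $\kappa_n(\xi,\cdot)$ to $\Phi$.

By Lemma \ref{shadow}, the points selected at level $n$ are separated at that level. So each level is finished after finitely many steps, and the first assertion of the proposition holds. At the end we have $\Phi\ge c_0$ on $E$. Also, every selected point $\xi^i$ satisfies
\begin{equation}\label{greedy}
\sum_{j:\,n_j<n_i}\kappa_{n_j}(\xi^j,\xi^i)<c_0.
\end{equation}

\paragraph{Upper bound.} We may assume that $E$ is nonempty. Fix $\zeta\in B$ and write $\ell_j=L_{n_j}(\xi^j,\zeta)$, so that $\Phi(\zeta)=\sum_je^{-\ell_j}$. Choose an index $i$ that maximizes $n_i-b\ell_i$, and let $m$ be this maximum. Split the indices into two sets:
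$$J=\{j:\ n_j+b(1+\ell_j)\le m\},\qquad J'=\{j:\ n_j+b(1+\ell_j)>m\}.$$

If $j\in J$, then $n_i-n_j\ge b(1+\ell_j+\ell_i)$. In particular $n_j<n_i$. Lemma \ref{three} and \eqref{greedy} give
$$\sum_{j\in J}e^{-\ell_j}\le C\sum_{j\in J}\kappa_{n_j}(\xi^j,\xi^i)\le Cc_0.$$

If $j\in J'$, then $m-n_j<b(1+\ell_j)$. By the definition of $m$ we also have $n_j-m\le b\ell_j$. Hence $\ell_j\ge|n_j-m|/b-1$. Grouping the indices by level and applying Corollary \ref{theta}, we get
$$\sum_{j\in J'}e^{-\ell_j}\le C\sum_{n\ge1}e^{-(1-\theta)|n-m|/b}\sum_{j:\,n_j=n}\kappa_n(\xi^j,\zeta)^\theta\le C.$$
Thus $\Phi(\zeta)\le C$, and Proposition \ref{key} is proved. \hfill$\square$

\section{Laplace's equation and some counterexamples}\label{examples}

\subsection{Proof of Theorem \ref{C}}

Here $H=\lambda$. Let $\Lambda$ be the set of dominant $\lambda'$ with $|\lambda'|=|\lambda|$. By Karpelevich's theorem (\cite{Ka}, see also \cite{GJT}), there is a finite positive measure $\mu$ on $B\times\Lambda$ such that
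$$u(z)=\int p^{\lambda'}(z,\zeta)\,d\mu(\zeta,\lambda').$$
For $\lambda'\in\Lambda$ we have $\la\lambda-\lambda',H\ra=|\lambda-\lambda'|^2/2$.

Given a small $\eps>0$, write $u=h_1+u'+u''$ by restricting $\mu$ to the three sets
$$\{\lambda'=\lambda\},\qquad\{0<|\lambda'-\lambda|<\eps\},\qquad\{|\lambda'-\lambda|\ge\eps\}.$$
Theorem \ref{A} applies to $h_1/h_2$, unless $h_1=0$. Since $u-h_1$ satisfies Harnack's inequality, it suffices to show that $(u-h_1)(\xi_n)/h_2(\xi_n)\to0$ for $\eta_2$-almost every $\xi$.

\paragraph{Distant parameters.} Lemma \ref{sums} and \eqref{HC1} give
$$\int\frac{u''(\xi_n)}{h_2(\xi_n)}\,d\eta_2(\xi)\le C(1+n)^de^{-n\eps^2/2}\mass(\mu).$$
This is summable, so $u''(\xi_n)/h_2(\xi_n)\to0$ almost everywhere.

\paragraph{Nearby parameters.} Let $\lambda'\in\Lambda$ with $r=|\lambda'-\lambda|\in(0,\eps)$. The exponents in \eqref{Psi} for $\lambda'$ are at least $(1-C_1r)c_\alpha$, for some constant $C_1$. Hence
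$$q_n(\xi,\zeta):=e^{-n\la\lambda+\rho,H\ra}p^{\lambda'}(\xi_n,\zeta)\le e^{-nr^2/2}\,\kappa_n(\xi,\zeta)^{1-C_1r}.$$
Assume that $C_1\eps\le(1-\theta)/2$. Distinguishing the cases $L_n\le1/r$ and $L_n>1/r$, we obtain
$$q_n\le e^{C_1}\kappa_n+e^{-(1-\theta)/(2r)}\,e^{-nr^2/2}\,\kappa_n^\theta.$$
For any family given by Proposition \ref{key}, Corollary \ref{theta} now yields
$$\sum_jq_{n_j}(\xi^j,\zeta)\le e^{C_1}\Phi(\zeta)+Cr^{-2}e^{-(1-\theta)/(2r)}\le C,$$
uniformly in $\zeta$ and $\lambda'$. Integrate this bound against $\mu$ and argue as in Corollary \ref{weak}. This gives
$$\eta_2\Big[\sup_n\frac{u'(\xi_n)}{h_2(\xi_n)}>s\Big]\le\frac Cs\,\mu\big[0<|\lambda'-\lambda|<\eps\big].$$
The right-hand side tends to $0$ with $\eps$, which proves the first assertion. The second is the case $\lambda=\rho$, $h_2=1$. \hfill$\square$

\subsection{A criterion for divergence}

From now on, $\lambda$ and $H\ne0$ are only dominant.

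\paragraph{Coordinates.} For $y\in\bN$, put $\tau_t(y)=a_tya_{-t}$. Let $\bN_H$ be the subgroup of those $y$ for which $\tau_t(y)\to e$ as $t\to+\infty$. If $y\in\bN_H$ and $y\ne e$, then $\tau_{-t}(y)\to\infty$.

On $\bN$ we have $0<\Psi\le1$. Moreover $\Psi$ tends to $0$ at infinity: the $\bN$-orbit of $(v_\alpha)_\alpha$ is closed, as is any orbit of a unipotent group, and its stabilizer is trivial.

For a finite measure $m$ on $\bN$, put
$$S_tm(x)=\int\Psi\big(\tau_{-t}(x^{-1}y)\big)\,dm(y).$$
We have $p^\lambda(go,yP)=\Psi(g^{-1}y)/\Psi(y)$. So the $\lambda$-harmonic function $h$ associated with the image in $B$ of the measure $\Psi m$ satisfies
\begin{equation}\label{chart}
h(xa_to)=e^{t\la\lambda+\rho,H\ra}S_tm(x)\qquad(x\in\bN).
\end{equation}

\paragraph{Configurations.} Let $y_0\in\bN$ be fixed by all the $\tau_t$. An \emph{$R$-configuration} is a finitely supported probability measure $\nu$ on $\bN_H$ with the following property: each $x\in\supp\nu$ admits a time $t(x)\in\R$ such that
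$$S_{t(x)}\delta_{y_0}(x)\ge R\,S_{t(x)}\nu(x).$$
The next lemma is an instance of the classical condensation of singularities.

\begin{lemma}\label{condensation}
If, for some $y_0$, there are $R$-configurations with $R$ arbitrarily large, then the conclusion of Theorem \ref{B} holds.
\end{lemma}

\begin{proof}
Let $\nu_k$ be a $4^k$-configuration. Set $m_0=\delta_e$ and $m_k=m_{k-1}*(\tau_{T_k})_*\nu_k$, where the numbers $T_k$ are chosen inductively as follows.

Take $w\in\supp m_{k-1}$ and $x\in\supp\nu_k$. Put $x'=w\,\tau_{T_k}(x)$ and $t=T_k+t(x)$. Then
$$S_t(m_{k-1}*\delta_{y_0})(x')\ge m_{k-1}(w)\,S_{t(x)}\delta_{y_0}(x),$$
while
$$S_tm_k(x')=\sum_{w',x''}m_{k-1}(w')\,\nu_k(x'')\,\Psi\Big(\tau_{-t(x)}\big(x^{-1}\,\tau_{-T_k}(w^{-1}w')\,x''\big)\Big).$$
As $T_k\to\infty$, the terms with $w'\ne w$ tend to $0$. So the last sum tends to $m_{k-1}(w)\,S_{t(x)}\nu_k(x)$. For $T_k$ large, every $x'\in\supp m_k$ therefore admits a time $t\ge k$ with
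\begin{equation}\label{strict}
S_t(m_{k-1}*\delta_{y_0})(x')>\tfrac12\,4^k\,S_tm_k(x').
\end{equation}

Fix a left-invariant Riemannian distance on $\bN$. The inequalities \eqref{strict} are strict and finite in number. So there is $r_k>0$ such that they persist when $x'$ is replaced by $x'y$ and $m_k$ by $m_k*m$, provided that $y$ and the support of the probability measure $m$ lie within $r_k$ of $e$. When choosing $T_k$, we also require that $\tau_{T_k}(\supp\nu_k)$ lie within $2^{-k}\min(1,r_1,\dots,r_{k-1})$ of $e$.

Let the $x_k$ be independent, with laws $(\tau_{T_k})_*\nu_k$. The product $x=x_1x_2\cdots$ converges, and its tail after the index $k$ lies within $r_k$ of $e$. Let $m_\infty$ be the law of $x$, and let
$$m'=\sum_{k\ge1}2^{-k}\,m_{k-1}*\delta_{y_0}.$$
For every such product $x$ and every $k$, there is $t\ge k$ with $S_tm'(x)>2^{k-1}S_tm_\infty(x)$. Let $h_1$ and $h_2$ correspond to $m'$ and $m_\infty$ through \eqref{chart}. Their quotient is unbounded along $xa_to$. By \eqref{harnack}, it is also unbounded along $\xi_t$, where $\xi=xP$.
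\end{proof}

\paragraph{Rank one subgroups.} For a simple root $\alpha$, let $G_\alpha$ be the connected rank one subgroup generated by the root spaces $\g_{\pm\alpha}$. Its Iwasawa decomposition is induced by that of $G$. Put $\bN_\alpha=\bN\cap G_\alpha$.

A nonzero $Y\in\g_{-\alpha}$ belongs to an $\mathfrak{sl}_2$-triple whose neutral element is a positive multiple of $\alpha$. This has two consequences:
\begin{itemize}
\item $G_\alpha$ fixes $v_\gamma$ for every simple root $\gamma\ne\alpha$;
\item $Y$ kills no nonzero vector of weight $\chi$ with $\la\chi,\alpha\ra>0$.
\end{itemize}

\subsection{Singular directions}\label{singH}

We prove the first case of Theorem \ref{B}. The group $G_\alpha$ centralizes $H$, so it normalizes $\bN_H$. Fix $y_0\in\bN_\alpha\setminus\{e\}$ and write $y_0=ke^{\sigma(y_0)}n_0$, with $k\in K\cap G_\alpha$ and $n_0\in N$. Then $k\notin P$. Choose a nonzero $Y\in\g_{-\beta}$ and put
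$$z_s=\exp(sY),\qquad x_s=kz_sk^{-1}\in\bN_H.$$

\paragraph{The kernel at $x_s$ and at $x_sy_0$.} Since $x_sy_0=kz_se^{\sigma(y_0)}n_0$, we have
$$\Psi(x_sy_0)=\Psi(z_s)\Psi(y_0).$$
On the other hand, $k$ fixes $v_\gamma$ for $\gamma\ne\alpha$, and $z_s$ fixes $v_\alpha$. Hence
$$\Psi(x_s)=\Psi(z_s)\,\|\pi_\alpha(z_s)w\|^{-c_\alpha},\qquad\text{where } w=\pi_\alpha(k^{-1})v_\alpha.$$
The vector $w$ is a sum of weight vectors with weights $\omega_\alpha-j\alpha$, $j\ge0$. Since $k\notin P$, some component with $j\ge1$ is nonzero. For that component,
$$\la\omega_\alpha-j\alpha,\beta\ra=-j\la\alpha,\beta\ra>0,$$
so $Y$ does not kill it. The images under $Y$ of the various components have distinct weights, hence $Y$ does not kill $w$. Thus $\pi_\alpha(z_s)w$ is a nonconstant polynomial in $s$, and
$$\frac{\Psi(x_sy_0)}{\Psi(x_s)}\to\infty\qquad(s\to\infty).$$

\paragraph{The configuration.} Given $R$, fix $x=x_s\neq e$ with $\Psi(xy_0)\ge3R\,\Psi(x)$, and an integer $n\ge1/\Psi(x)$. Let $\nu$ be the uniform measure on the points $x^{(j)}=\tau_{jT}(x^{-1})$, $1\le j\le n$, and set $t(x^{(j)})=jT$. Then $S_{jT}\delta_{y_0}(x^{(j)})=\Psi(xy_0)$. As $T\to\infty$,
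$$S_{jT}\nu(x^{(j)})=\frac1n\sum_{i=1}^n\Psi\big(x\,\tau_{(i-j)T}(x^{-1})\big)\longrightarrow\frac{1+(n-j)\Psi(x)}n\le2\Psi(x).$$
So $\nu$ is an $R$-configuration when $T$ is large, and Lemma \ref{condensation} applies. \hfill$\square$

\subsection{Singular parameters}

We prove the second case of Theorem \ref{B}, taking $y_0=e$. Here $\bN_H=\bN$. Let $\alpha$ be a simple root orthogonal to $\lambda$, and let $\beta$ be any other simple root. After rescaling $H$, we may assume that $\la\alpha,H\ra=\log2$.

\paragraph{Estimates for the kernel.} The group $\bN_\alpha$ carries a homogeneous norm for which $|y^{-1}y'|$ is a distance and $|\tau_t(y)|=2^{-t}|y|$. A ball of radius $r$ has Haar measure proportional to $r^Q$, where $Q=\dim\g_\alpha+2\dim\g_{2\alpha}$. Since $\la\lambda,\alpha\ra=0$, the restriction of $\Psi$ to $\bN_\alpha$ is the square root of the rank one Poisson kernel. The explicit formula for this kernel (see \cite[Chapter IV, \S6]{He}) gives
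$$\Psi(y)\asymp(1+|y|)^{-Q}\qquad(y\in\bN_\alpha).$$

For $y\in\bN_\alpha$ and $z\in\exp\g_{-\beta}$ we claim that
\begin{equation}\label{product}
\Psi(yz)\le\Psi(y)\Psi(z).
\end{equation}
Indeed, $z$ fixes $v_\alpha$, and both $y$ and $z$ fix $v_\gamma$ for $\gamma\ne\alpha,\beta$. The vector $\pi_\beta(z)v_\beta$ lies in the sum of the weight spaces of weights $\omega_\beta-j\beta$. Applying $y$ only adds components orthogonal to that sum, so it cannot decrease the norm. This proves \eqref{product}.

Now fix $z\ne e$ in $\exp\g_{-\beta}$; the constants below may depend on $z$. By \eqref{expand}, $\Psi(\tau_{-t}(z))\le Ce^{-ct}$ for $t\geq0$. By \eqref{Psi}, $\Psi(z^{-1}g)\asymp\Psi(g)$ for all $g\in G$.

\paragraph{The configuration.} For $j\ge1$, let $Y_j$ be a maximal $2^{-j}$-separated subset of the annulus $\{2^j\le|y|\le2^{j+1}\}$ in $\bN_\alpha$. It has at least $c\,4^{jQ}$ points. Let $\nu_j$ be the uniform probability measure on $Y_j\tau_j(z)$, and put
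$$\nu'=\sum_{j=1}^n\frac{\nu_j}{j}.$$

Let $x=y\tau_i(z)$ with $y\in Y_i$ and $i\le n$. Then
$$S_i\delta_e(x)=\Psi\big(z^{-1}\tau_{-i}(y^{-1})\big)\ge c\,4^{-iQ}.$$
For $x'=y'\tau_j(z)$ with $y'\in Y_j$, inequality \eqref{product} gives
$$\Psi\big(\tau_{-i}(x^{-1}x')\big)\le C\,\big(1+2^i|y^{-1}y'|\big)^{-Q}\,\Psi\big(\tau_{j-i}(z)\big).$$
We distinguish three ranges of $j$.
\begin{itemize}
\item If $j\ge i+2$, then $|y^{-1}y'|\ge2^{j-1}$. So $S_i\nu_j(x)\le C\,2^{-(i+j)Q}$.
\item If $j\le i-2$, then $|y^{-1}y'|\ge2^{i-1}$. So $S_i\nu_j(x)\le C\,4^{-iQ}e^{-c(i-j)}$.
\item If $|j-i|\le1$, then for $l\ge0$ at most $C2^{lQ}$ points of $Y_j$ lie within $2^{l-i}$ of $y$, and all of $Y_j$ lies within $2^{i+3}$ of $y$. Summing over the dyadic shells $0\le l\le2i+3$ gives $S_i\nu_j(x)\le C\,i\,4^{-iQ}$.
\end{itemize}
Adding these bounds with the weights $1/j$, we obtain
$$S_i\nu'(x)\le C\,4^{-iQ}\le C\,S_i\delta_e(x),$$
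with $C$ independent of $n$. Since $\mass(\nu')\ge\log n$, the normalization of $\nu'$ is a $(c\log n)$-configuration. Lemma \ref{condensation} applies.

\paragraph{End of the proof of Theorem \ref{B}.} Suppose that $X$ is irreducible of rank at least two. Its Dynkin diagram is connected, so every singular $H\ne0$ falls under the first case. If $H$ is regular and $\lambda$ is singular, the second case applies. If both are regular, Theorem \ref{A} gives convergence. \hfill$\square$

\end{document}
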